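\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\up}{\uparrow}\newcommand{\dn}{\downarrow}
\newcommand{\cE}{{\cal E}}\newcommand{\cC}{{\cal C}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Completeness of the Bethe ansatz for the closed anisotropic
supersymmetric $U$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nested Bethe ansatz is proved to be complete for the homogeneous closed
supersymmetric $U$ model with $U_q[gl(2|1)]$ invariance. For any lattice
length $k$ and generic couplings, the solutions with distinct, nonsingular
roots give explicit eigenvectors whose multiplets span all $4^k$ states.
A polynomial form of the equations gives the full spectrum, with
multiplicities, at every coupling outside an explicit set of resonances.
\end{abstract}

\section{Introduction}

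Integrable lattice models are among the few sources of exact information on
strongly correlated electrons. One of them is the supersymmetric $U$ model
\cite{BGLZ,BF}, in which the Hubbard interaction is accompanied by correlated
hopping and pair hopping. Its anisotropic version was solved on the periodic
lattice in \cite{BKZ,HGL}, and was derived in \cite{GHLZ} from the
four-dimensional representations of $U_q[gl(2|1)]$.

Periodic boundary conditions break the quantum supersymmetry. It can be
retained by closing the chain with a braiding operator
\cite{GPPR,KZ,LF}. Hibberd, Roditi, Links and Foerster \cite{HRLF} constructed
the $U$ model with this closure and presented Bethe ansatz equations and an
expression for the energy. They did not consider whether the resulting
vectors are nonzero, or whether they account for all the states.

For the $t$-$J$ and Hubbard chains the states were counted in \cite{FK,EKS}
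under the string hypothesis. Among results free of that hypothesis, Tarasov and
Varchenko \cite{TV} showed that the Bethe vectors of $sl(2)$ chains form a
basis when the inhomogeneities and the twist are generic. Homogeneous chains
with a single level of roots were studied at generic coupling in
\cite{LS,BDS}. For the homogeneous Heisenberg chain the ansatz in its usual
form is not complete, since singular solutions have to be added \cite{NW}.
Completeness is restored by passing to Wronskian equations and generalized
Bethe vectors \cite{MTV1,T}. The Wronskian approach has been extended by
Chernyak, Leurent and Volin \cite{CLV} to rational $gl(m|n)$ chains in the
defining representation. None of these results applies to the $U$ model.

Here we show that the closed anisotropic $U$ model is solved completely by the
nested Bethe ansatz in its usual form. The chain is homogeneous and has no
free twist, and at generic couplings no singular solutions or regularized
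vectors are required. The model is defined in Section 2. In Section 3 we
construct the eigenvectors and obtain the Bethe ansatz equations, which
correct those of \cite{HRLF} in two places. The solutions are counted in
Section 4. In Section 5 they are all located near a free fermion limit, which
leads to the completeness theorem and to a formula for the characteristic
polynomial of the Hamiltonian.

\section{The closed chain with quantum supersymmetry}

Let $c_{i\sigma}$, $c^\dag_{i\sigma}$ be Fermi operators on $k\ge2$ sites, with
$\sigma=\up,\dn$ (or $+,-$), and put $n_{i\sigma}=c^\dag_{i\sigma}c_{i\sigma}$,
$n_i=n_{i\up}+n_{i\dn}$. The couplings are $q$ and $\alpha$. With
$[x]=(q^x-q^{-x})/(q-q^{-1})$ we write
\[
p=q^2,\quad t=q^{\alpha+1},\quad s=t^2,\quad
U=\frac1{[\alpha]}=\frac{(p-1)t}{s-p},\quad
\kappa=\frac{s-p}{p(s-1)},\quad \beta=\frac{1+p}{p\kappa},
\]
and regard $q,t$ as independent nonzero complex numbers. Except when the limit
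$q\to1$ is taken, it is assumed that
\begin{equation}
q\ \mbox{is not a root of unity},\qquad s^k\ne p^j\quad(j=0,1,\dots,k).
\label{nonres}
\end{equation}
In particular $s\neq1,p$. The local Hamiltonian is \cite{BKZ,GHLZ}
\begin{align}
h_i={}&-\sum_\sigma(c^\dag_{i\sigma}c_{i+1\sigma}+c^\dag_{i+1\sigma}c_{i\sigma})
\exp\left[-\tfrac12(\zeta-\sigma\gamma)n_{i,-\sigma}
-\tfrac12(\zeta+\sigma\gamma)n_{i+1,-\sigma}\right]\nonumber\\
&+U\left(n_{i\up}n_{i\dn}+n_{i+1\up}n_{i+1\dn}
+c^\dag_{i\up}c^\dag_{i\dn}c_{i+1\dn}c_{i+1\up}
+c^\dag_{i+1\up}c^\dag_{i+1\dn}c_{i\dn}c_{i\up}\right)
+tn_i+t^{-1}n_{i+1},\label{h}
\end{align}
where $e^{-\gamma}=q$ and $e^{(\zeta+\gamma)/2}=\kappa^{1/2}$. The last two
terms are needed for quantum supersymmetry \cite{GHLZ}. On one site the raising
generators and their Cartan partners act as
\[
e_1=c^\dag_\up c_\dn,\quad K_1=q^{n_\dn-n_\up},\qquad
e_2=\kappa^{n_\dn/2}c_\up,\quad K_2=tq^{-n_\dn}.
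\]
The coproduct is $\Delta(e_j)=e_j\otimes1+K_j\otimes e_j$, and the lowering
generators are multiples of $e_j^TK_j^{-1}$. The operator $h_i$ commutes with
this action.

Two sites carry three multiplets, whose highest weight vectors contain $0$, $1$
and $2$ electrons. On them $h_i$ takes the values $0$, $t+t^{-1}$ and
$2[2\alpha+1]/[\alpha]$. The zero spectral parameter limit of the $R$-matrix of
\cite{GHLZ}, suitably normalized, takes the values $1$, $-s$ and $s^2/p$, so
that it equals
\begin{equation}
\check R_i=1-th_i+\tfrac12s\kappa\,h_i(h_i-t-t^{-1}).\label{R}
\end{equation}
The Hamiltonian of the closed chain is
\begin{equation}
H=\sum_{i=1}^kh_i,\qquad h_k=Gh_{k-1}G^{-1},\qquad
G=\check R_1\check R_2\cdots\check R_{k-1}.\label{H}
\end{equation}
The braid relations give $Gh_i=h_{i+1}G$ for $i<k$ and $Gh_k=h_1G$, which are
the closure relations of \cite{LF,HRLF}. Both $G$ and $H$ commute with
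$U_q[gl(2|1)]$. If $\check R$ is replaced by $\check R^{-1}$, then $H$ is replaced
by its transpose, so it suffices to treat (\ref{H}).

It is convenient to work with wave functions. Let $V$ have the basis
$|\!\up\rangle,|\!\dn\rangle$. Define the Hecke generator $g$ on $V\otimes V$ to
be the identity on equal spins, and
\[
g|\!\dn\up\rangle=q|\!\up\dn\rangle,\qquad
g|\!\up\dn\rangle=q|\!\dn\up\rangle+(1-p)|\!\up\dn\rangle .
\]
Then $\pi=(1-g)/(1+p)$ projects onto the singlet
$\chi=|\!\up\dn\rangle-q^{-1}|\!\dn\up\rangle$. We write $g_j,\pi_j$ for the
action on the factors $j,j+1$. A state of $r$ electrons is a function
$\psi(a_1,\dots,a_r)\in V^{\otimes r}$ of positions
$1\le a_1\le\dots\le a_r\le k$, such that $\pi_j\psi=\psi$ whenever
$a_j=a_{j+1}$. A factor $|\sigma\rangle$ at a singly occupied site $a$ stands for
$c^\dag_{a\sigma}$, and $\chi$ at a doubly occupied site stands for
$\kappa^{1/2}c^\dag_{a\up}c^\dag_{a\dn}$, the operators being ordered by site.
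Since $(\chi\otimes V)\cap(V\otimes\chi)=0$, such a function vanishes whenever
three positions coincide.

In this language $(h_i\psi)(a)$ consists of the diagonal part of (\ref{h}) and
one contribution from each occupied site of the bond. A singly occupied site
contributes $-\psi(a')$. A site holding the electrons $j,j+1$ contributes
\begin{equation}
-\beta\,\pi_j\psi(a')+U\psi(a'').\label{hop}
\end{equation}
Here $a'$ and $a''$ are obtained from $a$ by moving one and two electrons,
respectively, to the other site of the bond.

Inserting these rules into (\ref{R}), for at most two electrons, shows that the
component of $\check R_i\psi$ with site $i$ empty and $n$ electrons on site
$i+1$ is $t^n$ times the component of $\psi$ with the two sites exchanged.
Repeated use of this fact gives
\begin{equation}
(G\psi)(a_1,\dots,a_r)=t^r\psi(a_1-1,\dots,a_r-1)\qquad\mbox{if }a_1\ge2.
\label{shift}
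\end{equation}

The two odd raising operators can be combined. Put $T_j=-g_j$ and
$\Theta_j=T_1^{-1}\cdots T_{j-1}^{-1}$, and set
\begin{equation}
(\cE\psi)(a_1,\dots,a_{r-1})=\sum_{a=1}^kt^a\kappa_a\,\Theta_j\,
\psi(a_1,\dots,a_{j-1},a,a_j,\dots,a_{r-1}).\label{E}
\end{equation}
Here $j$ is fixed by $a_{j-1}<a\le a_j$, with $a_0=0$ and $a_r=k+1$, while
$\kappa_a=\kappa$ if $a=a_j$ and $\kappa_a=1$ otherwise. Because
$\langle\up\dn\!|g^{-1}=q^{-1}\langle\dn\up\!|$, the $\up$ component of
(\ref{E}) in the first factor is $te_2\psi$. Because $e_1$ commutes with the
$g_j$, the $\dn$ component is $t(e_2e_1-q^{-1}e_1e_2)\psi$. Hence $\psi$ is of
highest weight precisely when $e_1\psi=0$ and $\cE\psi=0$.

We shall use the fact that {\it a solution of $\cE\psi=0$ is determined by its
components with site $1$ empty}. Indeed, suppose that these components vanish.
Evaluating (\ref{E}) with site $1$ empty shows that $\psi$ vanishes when site
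$1$ is singly occupied. Evaluating it with site $1$ singly occupied then gives
the same conclusion for double occupancy, as $\kappa\neq0$.

\section{Nested Bethe ansatz}

Consider $r$ electrons, of which $m$ have spin down, where
\begin{equation}
0\le2m\le r,\qquad r-m\le k-1.\label{range}
\end{equation}
Put $w(x)=(1-sx)/(1-x)$. We will show that the Bethe ansatz equations are
\begin{align}
w(x_l)^k&=\prod_{j=1}^m\frac{px_l-y_j}{x_l-y_j},&&l=1,\dots,r,\label{bae1}\\
\prod_{j\ne n}\frac{y_n-py_j}{py_n-y_j}&=p^{m-r-1}\prod_{l=1}^r
\frac{y_n-px_l}{y_n-x_l},&&n=1,\dots,m.\label{bae2}
\end{align}
A solution is called {\it admissible} if all roots are nonzero, $x_l\ne1,s^{-1}$,
and none of the ratios $x_l/x_j$ $(l\neq j)$, $y_n/y_j$ $(n\ne j)$, $y_n/x_l$
equals $1$ or $p$. Solutions that differ by a reordering are identified. For
the rest of this section we fix an admissible solution.

We begin with the spin level, which is a six-vertex problem with a weight
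dependent twist, as in \cite{GPPR,KZ}. Let
\[
\check\rho(u,v)=\frac{(u-v)g+(p-1)u}{pu-v},\qquad b(u,v)=\frac{q(u-v)}{pu-v},
\]
and let $\rho$ be $\check\rho$ followed by the permutation of the factors. The
diagonal weights of $\rho$ are $1$ and $b$. Write
\[
L(u)=\rho_{0r}(u,x_r)\cdots\rho_{01}(u,x_1)=
\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix},\qquad
v(x)=B(y_1/p)\cdots B(y_m/p)|\!\up\cdots\up\rangle .
\]
The Yang-Baxter equation gives
\begin{equation}
v(\dots,x_{j+1},x_j,\dots)=\check\rho_j(x_j,x_{j+1})\,v(x).\label{exch}
\end{equation}
By the algebraic Bethe ansatz for the six-vertex model \cite{KBI}, equations
(\ref{bae2}) are the conditions for
\begin{equation}
\left[q^{-m}A(u)+q^{m-r-2}D(u)\right]v=
\left[\frac{q^{-m}}{\prod_jb(y_j/p,u)}
+\frac{q^{m-r-2}\prod_lb(u,x_l)}{\prod_jb(u,y_j/p)}\right]v.\label{six}
\end{equation}

At $u=0$ we have $B(0)=0$, $A(0)=q^{N_\dn}$ and $D(0)=q^{N_\up}$, where
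$N_\sigma$ counts the spins $\sigma$. Moreover $C(0)$ equals $e_1$ up to an
invertible Cartan factor. The Yang-Baxter algebra contains the relation
\[
q\,[C(0),B(u)]=(1-p)\left(A(u)D(0)-A(0)D(u)\right).
\]
So $C(0)v$ is a combination of the vectors in which one factor $B(y_n/p)$ is
omitted. On placing that factor first, its coefficient is seen to be
proportional to
\[
\frac{q^{r-m+1}}{\prod_{j\ne n}b(y_j,y_n)}
-\frac{q^{m-1}\prod_lb(y_n/p,x_l)}{\prod_{j\ne n}b(y_n,y_j)},
\]
which vanishes by (\ref{bae2}). Thus $e_1v=0$.

Let $\cC$ move the first factor of $V^{\otimes r}$ to the last place, and let
$L'(u)=\rho_{1r}(u,x_r)\cdots\rho_{12}(u,x_2)$, with entries $A',B',C',D'$.
Since $\check\rho(0,v)=g$, we have $g_{r-1}\cdots g_1=\cC L'(0)$. Take any vector
$f=|\!\up\rangle\otimes f_\up+|\!\dn\rangle\otimes f_\dn$ with $m$ down spins and
$C(0)f=0$. The $\up$ component of this condition reads
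$C'(0)f_\up=(p-1)D'(0)f_\dn$. It follows that $L'(0)f=Z^{-1}f$, where
$Z={\rm diag}(q^{-m},q^{m-r-2})$ acts on the first factor. On such vectors,
therefore, $g_1^{-1}\cdots g_{r-1}^{-1}=Z\cC^{-1}$. Now (\ref{exch}) gives
$v(x_2,\dots,x_r,x_1)=\cC L'(x_1)v(x)$, and $ZL'(x_1)$ is the transfer matrix
(\ref{six}) at $u=x_1$. Using (\ref{bae1}) we obtain
\begin{equation}
g_1^{-1}\cdots g_{r-1}^{-1}\,v(x_2,\dots,x_r,x_1)
=\prod_j\frac{x_1-y_j}{px_1-y_j}\,v(x)=w(x_1)^{-k}v(x).\label{cyc}
\end{equation}
This holds for every ordering of the $x_l$.

We turn to the charge level. With $z_l=w(x_l)/t$, define for all integers $a_j$
\begin{equation}
\Phi(a)=\sum_{\tau\in S_r}{\rm sgn}(\tau)\,v(x_{\tau(1)},\dots,x_{\tau(r)})
\prod_{j=1}^rz_{\tau(j)}^{a_j},\label{Phi}
\end{equation}
and let $\Psi$ be the restriction of $\Phi$ to $1\le a_1\le\dots\le a_r\le k$.
Let $X$ be an amplitude in (\ref{Phi}) which has the roots $x,x'$ in the places
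$j,j+1$, and let $X'$ be the amplitude with these roots exchanged. Then
(\ref{exch}) states that
\begin{equation}
(1-\pi_j)(X+X')=0,\qquad\pi_j\left[(x-px')X+(x'-px)X'\right]=0.\label{amp}
\end{equation}
The first relation shows that $\Psi$ is a state in the sense of Section 2. In
view of the identity
\[
z-(\beta-1)z'+U(1+zz')=-\frac{(s-1)^2(x-px')}{t(s-p)(1-x)(1-x')},
\]
the two relations together imply the following contact condition, in which only
the arguments $j,j+1$ are shown:
\begin{equation}
\Phi(a+1,a)+\Phi(a,a+1)=\beta\pi_j\Phi(a,a+1)
-U\left[\Phi(a,a)+\Phi(a+1,a+1)\right].\label{contact}
\end{equation}
Its singlet part is, up to a change of gauge, the two-body condition of
Povolotsky's zero-range model \cite{Pov}. As a sum of plane waves, $\Phi$
satisfies
$\sum_j[(t+t^{-1})\Phi-\Phi|_{a_j\to a_j+1}-\Phi|_{a_j\to a_j-1}]=E\Phi$, where
\begin{equation}
E=\sum_{l=1}^r\left(t+t^{-1}-z_l-z_l^{-1}\right)
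=(t-t^{-1})\sum_{l=1}^r\left(\frac1{1-x_l}-\frac1{1-sx_l}\right).\label{energy}
\end{equation}
Applying (\ref{contact}) twice at each doubly occupied site reproduces
(\ref{hop}) and the Hubbard term. Hence $\Phi$ is an eigenfunction, with energy
$E$, of the sum of the operators (\ref{h}) over the infinite line.

Next we show that $\Psi$ is of highest weight. We already have $e_1\Psi=0$. Let
$J_j$ be the function (\ref{Phi}) with the factor $t^{a_j}/(w(x_{\tau(j)})-1)$
inserted in each term, so that
$J_j|_{a_j\to a_j+1}-J_j=t^{a_j}\Phi$. We claim that
\begin{equation}
J_j(a,a)+\kappa t^a\Phi(a,a)=T_j^{-1}J_{j+1}(a,a+1).\label{tele}
\end{equation}
In the difference of the two sides, the coefficient of $X$ is a symmetric
factor times $1/(w-1)+\kappa-T_j^{-1}w'/(w'-1)$, where $w=w(x)$ and $w'=w(x')$.
On the triplet $T_j^{-1}=-1$, and this is symmetric in $x,x'$. On the singlet
$T_j^{-1}=p^{-1}$, and it equals $(x-px')/[p(s-1)xx']$. So (\ref{tele}) follows
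from (\ref{amp}).

In (\ref{E}), the sum of $t^a\Phi$ over $a_{j-1}<a<a_j$ is the difference of the
values of $J_j$ at $a=a_j$ and $a=a_{j-1}+1$. This remains true when
$a_{j-1}=a_j$, as $\Phi$ vanishes on triple coincidences. By (\ref{tele}) all the
intermediate terms cancel, leaving
\[
(\cE\Psi)(a_1,\dots,a_{r-1})=\Theta_rJ_r(a_1,\dots,a_{r-1},k+1)
-J_1(1,a_1,\dots,a_{r-1}).
\]
By (\ref{cyc}), the term $\tau$ of $J_1$ cancels the term
$(\tau(2),\dots,\tau(r),\tau(1))$ of $\Theta_rJ_r$. Thus $\cE\Psi=0$.

The nonlocal term in $H$ can now be handled without further calculation. The
vectors $G\Psi$ and $H\Psi$ are of highest weight, so they are determined by
their components with site $1$ empty. Equation (\ref{shift}) gives
$G\Psi=t^r(z_1\cdots z_r)^{-1}\Psi$, which means that $t^rG^{-1}\Psi$ is the
restriction of $\Phi(a_1+1,\dots,a_r+1)$. Use (\ref{shift}) once more. For
$a_1\ge2$ it shows that $(Gh_{k-1}G^{-1}\Psi)(a)$ is the result of applying
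(\ref{h}) to $\Phi$ on the bond $(k,k+1)$ of the infinite line. The bonds of the
line to the left of site $1$ and to the right of site $k+1$ contribute nothing
at such $a$. Therefore $(H\Psi)(a)=E\Psi(a)$ for $a_1\ge2$, and consequently
\begin{equation}
H\Psi=E\Psi.\label{eig}
\end{equation}

After all roots are rescaled by $q^\alpha$, (\ref{energy}) is the energy given
in \cite{HRLF}, apart from an additive constant. Equations
(\ref{bae1}), (\ref{bae2}) become those printed there, provided that the function
$I(x)$ of \cite{HRLF} is taken with $q\to q^{-1}$ and the factor $q^{2(1+m)-r}$ is
replaced by $q^{2(m-1)-r}$. The case $k=r=2$, $m=1$, where there is exactly one
multiplet, shows that a change is needed. The printed equations have two
solutions, with $q^{-\alpha-2}y=(1+p)/(1+s)$ and $(1-p)/(s-1)$. Equations
(\ref{bae1}), (\ref{bae2}) have one, with $y=2p/(s+p)$. Its energy is
$4[2\alpha+1]/[\alpha]$, as required by $H=2h_1$.

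\section{Counting of the solutions}

We rewrite the equations in polynomial form. The second polynomial $\bar P$
below is that of Pronko and Stroganov \cite{PS}, and the count by weighted
degrees follows the approach of \cite{MTV1,CLV}. In this section we also allow
$p=1$, with $s^k\neq1$. Put
\[
\epsilon=p-1,\quad d=r-m+1,\quad\phi_0=(1-x)^k,\quad\phi_1=(1-sx)^k,\quad
F=(\phi_1-\phi_0)/x .
\]
Let $\partial f=(f(px)-f(x))/\epsilon x$, which is the ordinary derivative when
$p=1$. Consider the system
\begin{equation}
SP-\bar S\bar P=\epsilon\,\phi_0,\qquad
S\,\partial P-\bar S\,\partial\bar P=F.\label{sys}
\end{equation}
Here $P$ and $\bar P$ are monic polynomials of degrees $m$ and $d$, the
polynomial $\bar P$ has no $x^m$ term, $\deg S\le k-m$ and $\deg\bar S\le k-d$.
The Wronskian $Q=\bar P\,\partial P-P\,\partial\bar P$ has degree $r$. It satisfies
\begin{equation}
\epsilon xQ=\bar P(x)P(px)-P(x)\bar P(px),\label{wr}
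\end{equation}
and solving (\ref{sys}) for $S,\bar S$ gives the equivalent equations
\begin{equation}
x\bar SQ=\phi_1P(x)-\phi_0P(px),\qquad
xSQ=\phi_1\bar P(x)-\phi_0\bar P(px).\label{dual}
\end{equation}

Let $p\neq1$, and let $x_l$ and $y_j$ be the roots of $Q$ and $P$. Suppose that
they satisfy the inequalities in the definition of admissibility. Then
(\ref{dual}) at $x_l$ gives (\ref{bae1}). Also (\ref{wr}) at $y_n$ and $y_n/p$
gives
\begin{equation}
\frac{Q(y_n/p)}{p\,Q(y_n)}=-\frac{P(y_n/p)}{P(py_n)},\label{res}
\end{equation}
which is (\ref{bae2}).

Conversely, take an admissible solution and put $P=\prod_j(x-y_j)$. By
(\ref{res}), the function $\prod_l(x-x_l)/[P(x)P(px)]$ has opposite residues at
$y_n$ and $y_n/p$. The same is true of $\partial(x-y_n)^{-1}$. So the function is
$\partial$ applied to the sum of a combination of the $(x-y_n)^{-1}$ and a
polynomial of degree $r-2m+1$. Multiplying this sum by $P$ and normalizing gives
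a polynomial $\bar P$ for which $Q$ is proportional to $\prod_l(x-x_l)$. By
(\ref{bae1}) and (\ref{wr}), both right hand sides in (\ref{dual}) are divisible
by $xQ$, and this defines $S$ and $\bar S$. Thus {\it distinct admissible
solutions give distinct solutions of} (\ref{sys}).

The top coefficients in (\ref{sys}) fix the coefficients of $x^{k-m}$ in $S$ and
of $x^{k-d}$ in $\bar S$. There remain $2k-1$ equations in $2k-1$ unknowns. To a
coefficient lying $j$ places below the top of its polynomial we assign the
weight $j$. Each equation then sets a weighted homogeneous form equal to a
constant. The degrees of the forms are $1,\dots,k$ and $1,\dots,k-1$.

We claim that these forms vanish simultaneously only at the origin. Their
vanishing means that (\ref{sys}) holds with $\epsilon\phi_0$ and $F$ replaced by
their top terms. Then $\bar SQ$ and $SQ$ are obtained from $P$ and $\bar P$ by
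the linear map
\[
x^j\mapsto(-1)^k(s^k-p^j)\,x^{k-1+j},
\]
whose coefficients are nonzero. Let $o_1<o_2$ be the orders of vanishing at $x=0$
which occur in the span of $P$ and $\bar P$. Then $Q$ vanishes at $0$ to order
$o_1+o_2-1$, so it has $m+d-o_1-o_2$ nonzero roots. But $\bar SQ$ has at most
$m-o_1$ nonzero roots. Hence $o_2=d$, and so $\bar P=x^d$. Now $SQ$ is a
monomial, so $Q$ has no nonzero roots, $o_1=m$ and $P=x^m$. Finally $S$ and
$\bar S$ are monomials, which proves the claim.

Weighted homogeneous forms with this property define a finite map, whose degree
is the product of their degrees divided by the product of the weights
\cite{AGV}. The weight $d-m$ is missing from $\bar P$. Counted with
multiplicity, the system (\ref{sys}) therefore has exactly
\begin{equation}
N_{r,m}=\frac{k!\,(k-1)!\,(d-m)}{m!\,d!\,(k-m)!\,(k-d)!}
=\binom{k-1}{m}\binom{k-1}{r-m}-\binom{k-1}{m-1}\binom{k-1}{r-m+1}\label{N}
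\end{equation}
solutions. By homogeneity they remain bounded when $(p,s)$ varies near an
allowed value, so they depend continuously on $(p,s)$. In particular there are
at most $N_{r,m}$ admissible solutions. The last expression in (\ref{N}) is the
multiplicity of spin $r/2-m$ among the states of $r$ electrons on $k-1$ sites.
Summing over (\ref{range}) thus gives
\begin{equation}
\sum_{r,m}4(r-2m+1)N_{r,m}=4^k.\label{sum}
\end{equation}

\section{Completeness}

We now let $q\to1$ with $t$ fixed on the unit circle and $s^k\ne1$. Then $U\to0$
and $\kappa\to1$, so the electrons become free. It has long been known that
nested Bethe equations reduce at weak coupling to equations of Gaudin type
\cite{Gau}. What must be shown here is that all the solutions are obtained in
this way, and that they are admissible.

Let $\omega=e^{2\pi i/k}$ and $\xi_l=(\omega^l-1)/(\omega^l-s)$, so that
$w(\xi_l)=\omega^l$. The roots of $F$ are $\xi_1,\dots,\xi_{k-1}$, and $\xi_0=0$.
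These points are distinct and differ from $1$ and $s^{-1}$. They lie on a
straight line, because $|s|=1$.

Divide $\{1,\dots,k-1\}$ into sets $I_0,I_1,I_2$ with $|I_1|+2|I_2|=r$ and
$|I_2|\le m$. These will label the empty, singly occupied and doubly occupied
momenta. Put $n=|I_1|$, $\mu=m-|I_2|$ and $F_j=\prod_{l\in I_j}(x-\xi_l)$. We use
the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV2} in the
following form. {\it If $F_1$ has $n$ distinct roots lying on a line and
$0\le2\mu\le n$, there are exactly $\binom n\mu-\binom n{\mu-1}$ planes spanned by
monic polynomials $u,\bar u$ of degrees $\mu$ and $n-\mu+1$ for which
$\bar uu'-u\bar u'$ is proportional to $F_1$.} Each such plane gives a solution of
(\ref{sys}) at $p=1$, namely
\begin{equation}
P=F_2u,\quad\bar P=F_2\bar u,\quad S=cF_0\bar u,\quad\bar S=cF_0u,\qquad
Q\propto F_2^2F_1.\label{free}
\end{equation}
Here $c$ is a nonzero constant, and a multiple of $u$ is added to $\bar u$ to
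normalize $\bar P$. These solutions are distinct. Summing their number over
$I_1,I_2$ gives the last expression in (\ref{N}). So they are all the solutions,
each of them is simple, and each continues analytically to small $\epsilon$.

We next show that, {\it for all but finitely many $s$, none of the polynomials
$u$ vanishes at any of the points $\xi_0,\dots,\xi_{k-1}$.} Change the variable to
$w$, multiplying each element of the plane by $(w-s)^{n-\mu+1}$ to make it a
polynomial. With $\nu=n-2\mu$, the Wronskian becomes proportional to
\begin{equation}
(w-s)^\nu\prod_{j\in I_1}(w-\omega^j),\label{wrw}
\end{equation}
and $u$ acquires a zero of order $\nu+1$ at $w=s$. Suppose that $u(\xi_l)=0$. Let
$\delta=1$ if $l\in I_1$, and $\delta=0$ otherwise. As $F_1$ has simple roots, $u$
and $\bar u$ have no common zero. Hence $u$ vanishes at $w=\omega^l$ to order at
least $1+\delta$.

The values of $s$ for which such a plane exists form a constructible subset of
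the complex line. If this set were infinite, we could let $s\to\omega^l$ within
it. By compactness of the Grassmannian there would be a limiting plane,
containing a nonzero polynomial with a zero of order at least $\nu+2+\delta$ at
$\omega^l$. The Wronskian of that plane would vanish there to order at least
$\nu+1+\delta$. By (\ref{wrw}) the order is $\nu+\delta$, which is a
contradiction.

Fix $s$ outside the finite exceptional set. The roots $\eta_1,\dots,\eta_\mu$ of
$u$ are then simple, since a double root would be a root of $F_1$. For small
$\epsilon$, the polynomial $P$ has one root near each $\eta_j$ and one root
$y=\xi_l+O(\epsilon)$ for each $l\in I_2$. The polynomial $Q$ has one root near
$\xi_l$ for $l\in I_1$, and two for $l\in I_2$. To separate the latter, we evaluate
(\ref{dual}) at $y$:
\[
\bar S(y)Q(y)=-\epsilon\,\phi_0(y)\,(\partial P)(y).
\]
By (\ref{free}), $\bar S$, $\phi_0$ and $P'$ are nonzero at $\xi_l$ when
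$\epsilon=0$. So $Q(y)$ is of exact order $\epsilon$, while $Q'(y)=O(\epsilon)$ and
$Q''(y)$ has a nonzero limit. The two roots are therefore
\begin{equation}
x_\pm=y\pm c_l\,\epsilon^{1/2}+O(\epsilon),\qquad c_l\ne0.\label{pair}
\end{equation}
Thus any two roots are separated by at least a constant times
$|\epsilon|^{1/2}$, whereas multiplication by $p$ moves a root by $O(\epsilon)$. It
follows that all $N_{r,m}$ solutions are admissible for small $\epsilon\ne0$.

It remains to find the limits of the vectors $\Psi$. Every matrix
$\rho(y_j/p,x_l)$ is $1+O(\epsilon^{1/2})$, and its entry which lowers the spin $l$
is $\epsilon y_j/[p(y_j-x_l)]$. For the root $y$ in (\ref{pair}), the operator
$B(y/p)$ is therefore asymptotic to a nonzero multiple of
$\epsilon^{1/2}(\sigma^-_+-\sigma^-_-)$, where $\sigma^-_\pm$ lower the spins
attached to $x_\pm$. For the root near $\eta_j$ we have $\rho=1+O(\epsilon)$, and
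$\epsilon^{-1}B$ tends to $\eta_j\sum_l\sigma_l^-/(\eta_j-x_l)$, with the $x_l$ at
their limiting values. The paired spins drop out of this sum, because
$\sigma^-_++\sigma^-_-$ annihilates a singlet. After a rescaling, $v(x)$ thus
tends to the product of a singlet for each pair and the vector
\begin{equation}
v_u=\prod_{j=1}^\mu\Bigl(\sum_{l\in I_1}\frac{\sigma^-_l}{\eta_j-\xi_l}\Bigr)
|\!\up\cdots\up\rangle.\label{gaudin}
\end{equation}
Reordering the $x_l$ only permutes the factors of this limit. Introduce the
linearly independent modes
$f^\dag_{l\sigma}=\sum_{a=1}^k(\omega^l/t)^ac^\dag_{a\sigma}$, $l=1,\dots,k-1$. Then,
up to a nonzero factor, (\ref{Phi}) gives
\begin{equation}
\Psi\to\prod_{l\in I_2}f^\dag_{l\up}f^\dag_{l\dn}
\sum_{\{\sigma_l\}}v_u^{\{\sigma_l\}}\prod_{l\in I_1}f^\dag_{l\sigma_l}|0\rangle.
\label{limit}
\end{equation}

Different pairs $(I_1,I_2)$ give different occupation numbers of the modes. So
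the vectors (\ref{limit}) are independent if the $v_u$ are independent for each
$I_1$.

First, $v_u\ne0$. Its components are the $\mu\times\mu$ permanents of the matrix
$(\eta_j-\xi_l)^{-1}$. By Borchardt's identity \cite{Bor}, such a permanent times
the corresponding determinant is a minor of the matrix $(\eta_j-\xi_l)^{-2}$. The
latter has rank $\mu$, because a nontrivial combination of the functions
$(x-\eta_j)^{-2}$ has at most $2\mu-2<n$ zeros.

Second, the Wronskian condition gives $u''/u'=F_1'/F_1$ at each $\eta_j$. These are
the Bethe equations of the Gaudin magnet \cite{Gau}. They imply that $v_u$ is an
eigenvector of the operators $\sum_{j\ne l}({\cal P}_{lj}-1)/(\xi_l-\xi_j)$, where
$l,j\in I_1$ and ${\cal P}$ is the permutation, with the eigenvalues
$-u'(\xi_l)/u(\xi_l)$. If $u$ and $\tilde u$ give the same eigenvalues, then
$u\tilde u'-u'\tilde u$ has $n$ zeros and degree at most $2\mu-2$, so $u=\tilde u$.
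Since $u$ and $F_1$ determine the plane, the $v_u$ are independent. The vectors
$\Psi$ are therefore independent for small $\epsilon\ne0$.

Finally, consider the set of $(q,t)$ for which, in every sector (\ref{range}), the
system (\ref{sys}) has $N_{r,m}$ distinct solutions, their roots are admissible,
and their vectors $\Psi$ are independent. This set is defined by algebraic
conditions with rational coefficients, so by Chevalley's theorem it is
constructible over $\mathbb Q$. For infinitely many $t$ it contains all $q\neq1$
close to $1$. Hence it is Zariski dense, and it contains the complement of a
curve defined over $\mathbb Q$.

Let $(q,t)$ lie in this complement and satisfy (\ref{nonres}). The weight of
$\Psi$ is atypical only if $s^k=p^m$ or $s^k=p^d$, and this has been excluded. So
$\Psi$ generates an irreducible Kac module, of dimension $4(r-2m+1)$ \cite{Z}.
Irreducible modules generated by independent highest weight vectors form a
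direct sum, and by (\ref{sum}) this sum is the whole space. Together with
(\ref{eig}) and the upper bound of Section 4, this proves our main result.

\begin{theorem}
For each $k\ge2$ there is a nonzero polynomial $\Delta_k(q,t)$ with integer
coefficients which has the following property. If {\rm(\ref{nonres})} holds and
$\Delta_k(q,t)\ne0$, then in each sector {\rm(\ref{range})} the Bethe ansatz
equations {\rm(\ref{bae1}), (\ref{bae2})} have exactly
\[
N_{r,m}=\frac{r-2m+1}{k}\binom km\binom k{r-m+1}
\]
admissible solutions. The corresponding vectors $\Psi$, given by
{\rm(\ref{Phi})}, are linearly independent highest weight eigenvectors of $H$
with the energies {\rm(\ref{energy})}. The $4^k$-dimensional space of states is
the direct sum of the $U_q[gl(2|1)]$ multiplets which they generate. In
particular $H$ is diagonalizable.
\end{theorem}

For irrational $\alpha$, the entire function
$\Delta_k(e^{-\gamma},e^{-(\alpha+1)\gamma})$ of $\gamma$ is not identically zero. The
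theorem then holds for all real $\gamma$ outside a discrete set. If $\gamma\ne0$ is
algebraic and $\alpha$ is algebraic and irrational, then $q$ and $t$ are
algebraically independent by the Lindemann-Weierstrass theorem. At such
couplings, for example $\gamma=1$ and $\alpha=\sqrt2$, the ansatz is complete for
every $k$.

On the curve $\Delta_k=0$ roots may collide, but the energy (\ref{energy}) can
still be written as
\begin{equation}
E[Q]=(t-t^{-1})\left(\frac{Q'(1)}{Q(1)}-\frac{Q'(s^{-1})}{s\,Q(s^{-1})}\right).
\label{EQ}
\end{equation}
This is finite for every solution of (\ref{sys}). Indeed, if $Q(1)=0$, then
(\ref{dual}) gives $P(1)=\bar P(1)=0$. But (\ref{sys}) implies
$S(x)P(px)-\bar S(x)\bar P(px)=\epsilon\phi_1(x)$, and putting $x=p^{-1}$ forces
$s=p$. Likewise $Q(s^{-1})=0$ gives $P(p/s)=\bar P(p/s)=0$, and the first equation
of (\ref{sys}) forces $s=p$. Both are excluded by (\ref{nonres}).

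The solutions of (\ref{sys}) depend continuously on the couplings. By (\ref{R}),
so does $H$. The identity below holds on a dense set by Theorem 1, and hence
wherever (\ref{nonres}) is satisfied.

\begin{theorem}
For all $k\ge2$ and all couplings satisfying {\rm(\ref{nonres})},
\[
\det(\lambda-H)=\prod_{r,m}\ \prod_{Q}\bigl(\lambda-E[Q]\bigr)^{4(r-2m+1)} .
\]
The first product is over the sectors {\rm(\ref{range})}, and the second is over
the $N_{r,m}$ solutions of {\rm(\ref{sys})}, counted with multiplicity.
\end{theorem}

The assumption (\ref{nonres}) covers every real $\gamma\ne0$ together with every
real $\alpha>0$ or $\alpha<-1$. This is the range in which the local Hamiltonian is
Hermitian \cite{GHLZ}.

\section{Conclusion}

We have proved that the nested Bethe ansatz, with admissible roots only, yields
a basis of eigenstates for the closed $U_q[gl(2|1)]$ invariant $U$ model at
generic couplings. The polynomial system (\ref{sys}) gives the whole spectrum
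at all nonresonant couplings. We have not determined the curve $\Delta_k=0$, nor
whether $H$ has Jordan cells on it. Roots of unity, including the isotropic
point, and atypical values of $\alpha$ are also outside our results.

A natural next step is the study of thermodynamic properties proposed in
\cite{HRLF}. Such a study has to take into account that the boundary term is not
Hermitian for real $q\neq\pm1$. Already for $r=1$ the energies are
$t+t^{-1}-t^{-1}\omega^l-t\omega^{-l}$, $l=1,\dots,k-1$. When $t\ne\pm1$ is real
and $k\ge3$, these are not all real.

\end{document}
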